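\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}

\title{A short proof of the inductive AM condition for the alternating groups in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setlength{\parskip}{8pt}
\newpage

\begin{abstract}
We give a short proof of a theorem of Denoncin \cite{Den}: the simple alternating groups satisfy Sp\"ath's inductive Alperin--McKay (AM) condition (\cite{Spa}, definition 7.2) at the prime $2$. This is the alternating case of the verification by which the Alperin--McKay conjecture was established for that prime \cite{Ruh}. The original proof rests on the Bessenrodt--Olsson theory of spin characters in $2$-blocks, on the Alperin--McKay conjecture for symmetric and alternating groups, and on computer calculations for $\Al_6$ and $\Al_7$. None of these is used here. We need only textbook block theory, classical facts on symmetric and alternating groups, and a few entries of the Atlas.

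Sections 1 and 2 fix the notation and describe the blocks. In section 3 a single determinant argument removes the spin characters from the covering group and from the normalizer of a defect group at once. In section 4 we compare a block of $\Sy_n$ with its defect group by means of two numbers, and this yields an equivariant bijection for $\Al_n$. The theorem is stated in section 5 and proved there for $n\neq 6,7$. Section 6 settles the two remaining groups by hand.
\end{abstract}

\section{General notations}

\subsubsection*{Groups and characters}

Groups are finite, and characters are complex and irreducible. Blocks, heights, cores and Sylow subgroups are taken for the prime $2$. We write $m_2$ for the $2$-part of an integer $m$, $H'$ for the derived subgroup of a group $H$, and $H_x$ for the stabilizer of $x$ in $H$.

The block of a character $\chi$ is $\bl(\chi)$. The height zero characters of a block $B$ form the set $\Irr_0(B)$, of cardinality $k_0(B)$. The union of these sets over the blocks of $H$ with defect group $D$ is $\Irr_0(H|D)$. If $B$ is a block of a subgroup of a symmetric group, we set
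\[
 s(B)=|\{\chi\in\Irr(B) : \chi \text{ has height one and } \chi\cdot\sgn=\chi\}|.
\]
A $2$-group is identified with its only block.

\subsubsection*{Covering groups}

Throughout, $G$ is the universal covering group of $\Al_n$ for some $n\geq5$, and $Z$ is its center. Then $Z=Z_2\times Z_3$, where $Z_2$ has order $2$, and $Z_3$ has order $3$ if $n\in\{6,7\}$ and is trivial otherwise. In the double cover $G/Z_3$, a product of two disjoint transpositions lifts to elements of order $4$ (see \cite{HoHu} for these facts). We identify $\Aut(G)$ with $\Aut(\Al_n)$, which is $\Sy_n$ for $n\neq6$. For all $n$, the group $\Out(\Al_n)$ is a $2$-group.

\subsubsection*{Block theory}

We use the following standard results. The references are to \cite{Nav}, and $\mathfrak p$ is a maximal ideal containing $2$ in the ring of algebraic integers.

\begin{itemize}
\item[(B1)] Block induction is a bijection from the blocks of $N_H(D)$ with defect group $D$ to the blocks of $H$ with defect group $D$. Corresponding blocks cover the same character of the odd part of $Z(H)$ (first main theorem, chapter 4).
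\item[(B2)] If $\chi\in\Irr(H)$ lies in a block with defect group $D$, there is $x\in H$ such that $D$ is a Sylow subgroup of $C_H(x)$ and $[H:C_H(x)]\chi(x)/\chi(1)\notin\mathfrak p$ (existence of a defect class, chapter 4).
\item[(B3)] A block with only one character has defect zero (theorem 3.18).
\item[(B4)] Let $K\leq Z(H)$. Domination is a bijection $B\mapsto\bar B$ from the blocks of $H$ that cover the trivial character of the odd part of $K$ to the blocks of $H/K$. The characters of $\bar B$ are those of $B$ that are trivial on $K$, with the same heights. The defect groups of $B$ contain the $2$-part of $K$, and their images are the defect groups of $\bar B$ (theorems 9.9 and 9.10).
\item[(B5)] Let $H\lhd Y$ with $Y/H$ a $2$-group. A block $b$ of $H$ is covered by exactly one block $B$ of $Y$, and some defect group $P$ of $B$ stabilizes $b$. If $b$ is $Y$-stable, then it is the only block covered by $B$, and $P\cap H$ is a defect group of $b$ (9.3, 9.6, 9.14 and 9.17).
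\item[(B6)] Let $H\lhd Y$, let $b$ be a block of $H$ with defect group $D$, and let $c$ be its Brauer correspondent in $N_H(D)$. Every block of $N_Y(D)$ covering $c$ induces to a block of $Y$ covering $b$ (Harris--Kn\"orr, theorem 9.28).
\end{itemize}

\section{The $2$-blocks of $\Al_n$ and of its covering groups}

\subsection{Sylow subgroups}

Let $P_m$ be a Sylow subgroup of $\Sy_m$. We take
\[
 P_{2w+1}=P_{2w}=V\rtimes P_w\ \leq\ V\rtimes\Sy_w=C_2\wr\Sy_w .
\]
Here $V$ is generated by the transpositions $(2i-1,2i)$ for $1\leq i\leq w$, and $\Sy_w$ permutes the pairs $\{2i-1,2i\}$, acting on the $2w$ points by even permutations. Put $D_w=P_{2w}\cap\Al_{2w}$. The next lemma is classical.

\begin{lem}\label{sylow}
We have $N_{\Sy_m}(P_m)=P_m$ for all $m$, and $N_{\Sy_{2w}}(D_w)=P_{2w}$ for $w\geq3$.
\end{lem}
\begin{proof}
Let $R$ be either $P_{2w}$ with $w\geq1$, or $D_w$ with $w\geq3$. The stabilizer of a point in $R$ fixes the other point of its pair, and its intersection with $V$ moves each point outside that pair. So the normalizer of $R$ in $\Sy_{2w}$ permutes the pairs. As $R$ projects onto $P_w$, this normalizer lies between $P_{2w}$ and $V\rtimes N_{\Sy_w}(P_w)$. Moreover $P_{2w+1}$ has a single fixed point, so its normalizer lies in $\Sy_{2w}$. Both assertions follow by induction.
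\end{proof}

\subsection{Symmetric and alternating groups}\label{symblocks}

The facts in this paragraph are in \cite{JK} (\S\S2.7, 6.1, 6.2) and \cite{Ols} (\S\S3, 11). A block $B$ of $\Sy_n$ consists of the characters $\chi^\lambda$ whose partitions $\lambda$ have a given core. This core is a staircase partition of $n-2w$, so $B$ is determined by its weight $w$. The group $P_{2w}$ is a defect group of $B$. The $2$-quotient $\lambda\mapsto(\alpha,\beta)$ is a bijection from the partitions in $B$ to the pairs of partitions with $|\alpha|+|\beta|=w$. The even hook lengths of $\lambda$ are the doubles of the hook lengths of $\alpha$ and $\beta$. The conjugate partition $\lambda^\star$ labels $\chi^\lambda\cdot\sgn$ and has quotient $(\beta^\star,\alpha^\star)$.

Since $((2w)!)_2=2^w(w!)_2$, the hook formula shows that the height $h$ of $\chi^\lambda$ is given by
\begin{equation}\label{height}
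 2^h=\left(\binom{w}{|\alpha|}\,\chi^\alpha(1)\,\chi^\beta(1)\right)_2 .
\end{equation}

The following lemma passes to even permutations. It will be applied both to $\Sy_n$ and to the normalizer of a defect group.

\begin{lem}\label{indextwo}
Let $Y\leq\Sy_n$ and $H=Y\cap\Al_n$. Let $B$ be a block of $Y$ with a defect group $P\not\leq H$. Then $B$ covers a unique block $b$ of $H$, and $P\cap H$ is a defect group of $b$. Under the action of $Y$, the set $\Irr_0(b)$ consists of $k_0(B)/2$ fixed points and $s(B)$ orbits of length two.
\end{lem}
\begin{proof}
No defect group of $B$ lies in the normal subgroup $H$ of index two. By (B5), a block $b$ covered by $B$ is therefore $Y$-stable, is unique, and has defect group $P\cap H$. Also $\Irr(B)$ is the set of all characters lying over $\Irr(b)$. Note that $[H:P\cap H]=[Y:P]$.

A $Y$-invariant character of $b$ has two extensions to $Y$, and they have the same height as it has. An orbit of length two induces to a character fixed by $\sgn$, whose height is greater by one. Every character of $B$ arises exactly once in one of these ways, and those of the first kind are not fixed by $\sgn$. The two counts follow.
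\end{proof}

A block of $\Sy_n$ of weight $0$ has defect zero, and so do the blocks of $\Al_n$ that it covers. A block of weight $w\geq1$ covers one block of $\Al_n$, with defect group $D_w$. The order of $D_w$ increases strictly with $w$, and $D_1=1$. Hence \emph{every non-trivial defect group of $\Al_n$ is conjugate to some $D_w$ with $w\geq2$, and belongs to only one block.}

\subsection{The covering groups}

Let $n\in\{6,7\}$ and let $\nu$ be a non-trivial character of $Z_3$. By \cite{Atlas}, the characters of $3.\Al_n=G/Z_2$ lying over $\nu$ have degrees
\begin{equation}\label{degrees}
 3,3,6,9,15\quad(n=6),\qquad\quad 6,15,15,21,21,24,24\quad(n=7).
\end{equation}
A Sylow subgroup $R$ of $3.\Al_n$ is isomorphic to $D_3$, which is dihedral of order $8$. Its normalizer is $R\times Z_3$ by lemma \ref{sylow}.

\begin{lem}\label{blocks}
Let $H$ be the quotient of $G$ by a central subgroup, and let $B$ be a block of $H$ with a non-central defect group $D$. Let $\nu$ be the character of the odd part of $Z(H)$ covered by $B$.
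\begin{enumerate}
\item If $\nu\neq1$, then $D$ is a Sylow subgroup of $H$. In all cases the image of $D$ in $\Al_n$ is conjugate to some $D_w$ with $w\geq2$.
\item Every block of $N_H(D)$ that has defect group $D$ and covers $\nu$ induces to $B$.
\end{enumerate}
\end{lem}
\begin{proof}
By (B1), the second assertion follows if $B$ is the only block of $H$ that has defect group $D$ and covers $\nu$. For this statement and for the first assertion, (B4) lets us assume that $Z(H)$ has odd order. If $\nu=1$, we are dealing with blocks of $\Al_n$, and both statements were just proved.

Let $\nu\neq1$. If $D$ were not a Sylow subgroup, every degree in $B$ would be even and not divisible by $8$. By (\ref{degrees}), $B$ would consist of one character of degree $6$, contrary to (B3). So $N_H(D)=D\times Z_3$. This group has only one block covering $\nu$, and (B1) gives the uniqueness of $B$.
\end{proof}

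\section{Spin characters of height zero}

A spin character is one that is non-trivial on $Z_2$. In \cite{Den} those of height zero are excluded by a determinant argument for principal blocks. The result is then carried to the other blocks by the bijections of Bessenrodt and Olsson \cite{BeOl1,BeOl2}, and the normalizers are treated by a separate analysis. If the determinant is taken on a suitable eigenspace, it works in any block of any group.

\begin{lem}\label{det}
Let $H$ be a finite group and $\chi\in\Irr_0(H|D)$. Then $Z(H)\cap D'\leq\ker\chi$.
\end{lem}
\begin{proof}
Take $x$ as in (B2). Since $[H:C_H(x)]_2=[H:D]_2=\chi(1)_2$, we have $\chi(x)\notin\mathfrak p$. In a representation affording $\chi$, the trace of $x$ is the sum of its eigenvalues, each multiplied by the dimension of its eigenspace. So some eigenspace $E$ of $x$ has odd dimension.

The group $D$ centralizes $x$, so it acts on $E$, and $D'$ acts with determinant $1$. An element of $Z(H)\cap D'$ acts in the whole representation as a scalar $\zeta$ of $2$-power order. Then $\zeta^{\dim E}=1$, whence $\zeta=1$.
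\end{proof}

\begin{rmk}
The statement of the lemma is known: it follows from a theorem of Murai (\cite{Mur}, theorem 4.4). The proof above makes that theorem unnecessary here.
\end{rmk}

\begin{prop}\label{nospin}
Let $D$ be a non-central defect group of $G$, let $N=N_G(D)$, and let $\hat D$ be the image of $D$ in $\Al_n$. Every character in $\Irr_0(G|D)$ or $\Irr_0(N|D)$ is trivial on $Z_2$. For $\nu\in\Irr(Z_3)$, the members of these two sets that lie over $\nu$ are as follows.
\begin{enumerate}
\item If $\nu=1$, they are the inflations of $\Irr_0(\Al_n|\hat D)$ and of $\Irr_0(N_{\Al_n}(\hat D)|\hat D)$ respectively.
\item If $\nu\neq1$, there are none unless $D$ is a Sylow subgroup. In that case they are, respectively, the odd degree characters of $3.\Al_n$ over $\nu$, and the four characters $\mu\times\nu$ of $N/Z_2\cong\hat D\times Z_3$ with $\mu$ linear.
\end{enumerate}
\end{prop}
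\begin{proof}
By lemma \ref{blocks}, $\hat D$ contains a conjugate of the Klein four-group $D_2$. The preimage of $D_2$ in the double cover has only one involution, so it is quaternion of order $8$, with derived subgroup $Z_2$. As $D$ contains $Z_2$ and embeds in $G/Z_3$, we get $Z_2\leq D'$. Now apply lemma \ref{det} to $H=G$ and to $H=N$.

The group $D$ is the only Sylow subgroup of $DZ$, so $N/Z=N_{\Al_n}(\hat D)$. The two descriptions then follow from (B4), lemma \ref{blocks} and (B1).
\end{proof}

\section{Height zero characters in a block and in its Brauer correspondent}

By lemma \ref{indextwo}, the action of $\Sy_n$ on the height zero characters of a block of $\Al_n$ of positive defect is determined by the numbers $k_0$ and $s$. We first show that these can be read off from $P_{2w}$. There is no need to evaluate them, as the two sides obey the same recursion.

\subsection{Calculation for $\Sy_n$}

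\begin{prop}\label{count}
Let $B$ be a block of weight $w\geq1$ of a symmetric group. Then $k_0(B)=k_0(P_{2w})$ and $s(B)=s(P_{2w})$.
\end{prop}
\begin{proof}
Let $a(m)$ be the number of odd degree characters of $\Sy_m$, and let $l(m)$ be the number of linear characters of $P_m$. A partition in $B$ is self-conjugate if and only if its quotient has the form $(\alpha,\alpha^\star)$. So (\ref{height}) gives
\begin{equation}\label{rec}
\begin{split}
 k_0(B)&=\sum_{i\,:\,\binom wi\text{ odd}}a(i)\,a(w-i),\\
 s(B)&=\begin{cases}a(m)&\text{if $w=2m$ and $\frac12\binom{2m}{m}$ is odd,}\\ 0&\text{otherwise.}\end{cases}
\end{split}
\end{equation}
We claim that $k_0(P_{2w})$ and $s(P_{2w})$ are given by the same formulas with $l$ in place of $a$.

Write $P_{2w}=V\rtimes Q$ with $Q=P_w$. Label a character of $V$ by the set $I\subseteq\{1,\dots,w\}$ of those $i$ for which it takes the value $-1$ at $(2i-1,2i)$. By Clifford theory, the characters of $P_{2w}$ correspond to the $Q$-orbits of pairs $(I,\theta)$ with $\theta\in\Irr(Q_I)$, and the degree is $[Q:Q_I]\,\theta(1)$. Since $\sgn$ is trivial on $Q$, multiplication by $\sgn$ replaces $(I,\theta)$ by $(I^c,\theta)$, where $I^c$ is the complement of $I$.

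In a transitive $\Sy_w$-set, $Q$ fixes exactly one point if the cardinality is odd, and none otherwise. Indeed, $Q$ has a fixed point if and only if the point stabilizers have odd index. By the Frattini argument its fixed points are permuted transitively by $N_{\Sy_w}(Q)$, which is $Q$ by lemma \ref{sylow}.

The linear characters of $P_{2w}$ come from the pairs with $Q_I=Q$ and $\theta$ linear. There is one $Q$-stable set $I$ of size $i$ if $\binom wi$ is odd, and none otherwise. When it exists, $Q\cong P_i\times P_{w-i}$. This gives the first formula.

The characters of degree $2$ fixed by $\sgn$ come from the pairs in which the $Q$-orbit of $I$ is $\{I,I^c\}$ and $\theta$ is linear and $Q$-invariant. This forces $w=2m$ with $m=|I|$. There are $\frac12\binom{2m}{m}$ ways to split $\{1,\dots,w\}$ into two unordered halves, and $Q$ fixes one of them if this number is odd, and none otherwise. In the first case $Q$ is a Sylow subgroup of $\Sy_m\wr C_2$, so $Q\cong P_m\wr C_2$ and $Q_I\cong P_m\times P_m$. The possible $\theta$ are then the $l(m)$ characters $\mu\times\mu$ with $\mu$ linear. This proves the claim.

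It remains to see that $a(m)=l(m)$ for all $m$. This is clear for $m\leq1$. For $m\geq2$, the only block of maximal defect of $\Sy_m$ has weight $v=\lfloor m/2\rfloor$. So $a(m)$ is the number $k_0$ of that block, while $l(m)=k_0(P_{2v})$. The formulas for these two numbers involve only arguments at most $v<m$, and we conclude by induction.
\end{proof}

\begin{rmk}
The equality $a(m)=l(m)$ goes back to Macdonald \cite{Mac}, and the assertion about $k_0$ to Olsson \cite{Ols76}. A natural bijection explaining the latter is constructed in \cite{GMT}.
\end{rmk}

\subsection{Calculation for $\Al_n$}

\begin{prop}\label{bijection}
Let $D$ be a non-trivial defect group of $\Al_n$. There is an $N_{\Sy_n}(D)$-equivariant bijection
\[
 \Irr_0(\Al_n|D)\longrightarrow\Irr_0(N_{\Al_n}(D)|D).
\]
\end{prop}
\begin{proof}
We may assume that $D=D_w$, where $w\geq2$ is the weight of a block $B$ of $\Sy_n$. The points moved by $D$ are $1,\dots,2w$. Hence
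\[
 Y:=N_{\Sy_n}(D)=L\times\Sy_{n-2w},
\]
where $L=\Sy_4$ if $w=2$, and $L=P_{2w}$ if $w\geq3$ by lemma \ref{sylow}. In both cases $L$ has only one block, with defect group $P_{2w}$. This block has the same numbers $k_0$ and $s$ as $B$ by proposition \ref{count}. (For $w=2$, apply the proposition to the block of $\Sy_4$ as well.)

Let $\delta$ be the character of $\Sy_{n-2w}$ labelled by the core of $B$. It has defect zero and $\delta\cdot\sgn=\delta$. The characters $\psi\times\delta$ with $\psi\in\Irr(L)$ therefore form a block $C$ of $Y$ with defect group $P_{2w}$. The map $\psi\mapsto\psi\times\delta$ preserves heights and commutes with multiplication by $\sgn$. So $k_0(C)=k_0(B)$ and $s(C)=s(B)$.

By lemma \ref{indextwo}, $B$ and $C$ cover blocks $b$ of $\Al_n$ and $c$ of $N_{\Al_n}(D)$, both with defect group $D$. The group $Y/N_{\Al_n}(D)\cong\Sy_n/\Al_n$ has the same number of orbits of each length on $\Irr_0(b)$ and on $\Irr_0(c)$, so these $Y$-sets are isomorphic. Finally, $b$ is the only block of $\Al_n$ with defect group $D$ (\S\ref{symblocks}). By (B1), $c$ is the only block of $N_{\Al_n}(D)$ with defect group $D$.
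\end{proof}

\begin{rmk}
The equality of the two cardinalities is the Alperin--McKay conjecture for $\Al_n$, for which \cite{Den} appeals to Michler and Olsson \cite{MichOl}. The idea of obtaining equivariance under an outer automorphism of prime order by counting is due to Sp\"ath (\cite{Spa}, lemma 8.1).
\end{rmk}

\section{Inductive AM condition for $\Al_n$, $n\neq6,7$}

We use the form of definition 7.2 of \cite{Spa} given by Cabanes and Sp\"ath (\cite{CaSp}, definition 2.1 and proposition 2.2; see also \cite{BrSp}, definition 2.1). It allows the choice of a proper subgroup of $G$ containing $N_G(D)$. As in \cite{Den}, we take $N_G(D)$ itself.

\begin{definition}\label{AM}
Let $D$ be a non-central defect group of $G$. The inductive AM condition holds with respect to $D$ if the following statements are true.
\begin{enumerate}
\item There is an $\Aut(G)_D$-equivariant bijection
\[
 \Omega:\Irr_0(G|D)\longrightarrow\Irr_0(N_G(D)|D)
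\]
such that $\chi$ and $\Omega(\chi)$ always lie over the same character of $Z$.
\item We have $\bl(\Omega(\chi))^G=\bl(\chi)$ for all $\chi\in\Irr_0(G|D)$.
\item Let $\chi\in\Irr_0(G|D)$ and $\psi=\Omega(\chi)$, and let bars denote passage to the quotient by $Z\cap\ker\chi$. There are a group $A$, an extension $\tilde\chi$ of $\bar\chi$ to $A$, and an extension $\tilde\psi$ of $\bar\psi$ to $N_A(\bar D)$, such that:
\begin{enumerate}
\item $\bar G\lhd A$, $C_A(\bar G)=Z(A)$, and conjugation induces an isomorphism $A/Z(A)\cong\Aut(G)_\chi$;
\item $\tilde\chi$ and $\tilde\psi$ lie over the same character of $Z(A)$;
\item $\bl(\tilde\psi|_{N_J(\bar D)})^J=\bl(\tilde\chi|_J)$ whenever $\bar G\leq J\leq A$.
\end{enumerate}
\end{enumerate}
It holds for $\Al_n$ if it holds with respect to every non-central defect group of $G$.
\end{definition}

We can now state the main theorem.

\begin{theorem}[Denoncin]\label{main}
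For every $n\geq5$, the group $\Al_n$ satisfies the inductive AM condition at the prime $2$.
\end{theorem}

It follows from propositions \ref{generic}, \ref{seven} and \ref{six}. All three use the next lemma, which disposes of the conditions on blocks.

\begin{lem}\label{criterion}
Suppose that $\Omega$ satisfies condition 1 of definition \ref{AM}. Then condition 2 holds. Let $\chi\in\Irr_0(G|D)$, and let $A$ be a group satisfying 3(a) with $Z(A)=Z(\bar G)$. Then any extensions $\tilde\chi$ and $\tilde\psi$ satisfy 3(b) and 3(c). Such extensions exist if $A/\bar G$ is cyclic.
\end{lem}
\begin{proof}
Condition 2 follows from lemma \ref{blocks} for $H=G$. By (B4), the blocks of $\bar\chi$ and $\bar\psi$ have defect group $\bar D$, so the same lemma for $H=\bar G$ shows that they are Brauer correspondents. Condition 3(b) is immediate from $Z(A)=Z(\bar G)$.

Let $\bar G\leq J\leq A$. By (B6), both blocks in 3(c) are defined and cover $\bl(\bar\chi)$. The group $J/\bar G$ embeds in $\Out(\Al_n)$, so it is a $2$-group. The two blocks are thus equal by (B5).

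An element of $N_A(\bar D)$ induces an automorphism of $G$ that fixes $\chi$ and stabilizes $D$. By equivariance it fixes $\psi$. If $A/\bar G$ is cyclic, then so is $N_A(\bar D)/N_{\bar G}(\bar D)$, and an invariant character extends when the quotient is cyclic (\cite{Isa}, corollary 11.22).
\end{proof}

\begin{prop}\label{generic}
The inductive AM condition holds for $\Al_n$ when $n\geq5$ and $n\neq6,7$.
\end{prop}
\begin{proof}
Here $Z=Z_2$, and $\Aut(G)_D=N_{\Sy_n}(\hat D)$ in the notation of proposition \ref{nospin}. That proposition and proposition \ref{bijection} give a bijection satisfying condition 1. For every $\chi$ we have $\bar G=\Al_n$, and lemma \ref{criterion} applies with $A=(\Sy_n)_{\bar\chi}$.
\end{proof}

\section{Inductive AM condition for $\Al_7$ and $\Al_6$}

The earlier proofs for these two groups (\cite{Den}, \S6, and \cite{Fry}, theorem 5.8) use GAP. We argue from proposition \ref{nospin}, whose notation we keep, and from the data in \cite{Atlas} quoted below.

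For both groups some automorphism of $G$ inverts $Z_3$. When $D$ is a Sylow subgroup, this automorphism can be chosen in $\Aut(G)_D$. It is therefore enough to construct $\Omega$ over the trivial character of $Z_3$ and over one non-trivial character, each time equivariantly for the stabilizer of that character in $\Aut(G)_D$. The part over the third character is then defined by conjugation.

\subsection{Inductive AM condition for $\Al_7$}

\begin{prop}\label{seven}
The inductive AM condition holds for $\Al_7$.
\end{prop}
\begin{proof}
Over the trivial character of $Z_3$, we define $\Omega$ and $A$ as in the proof of proposition \ref{generic}. Let $\nu\neq1$. By proposition \ref{nospin} we may assume that $D$ is a Sylow subgroup. There are then four characters over $\nu$ on each side, by (\ref{degrees}). The non-inner automorphisms invert $Z_3$, so the stabilizer of $\nu$ in $\Aut(G)_D$ is induced by $N_G(D)$ and acts trivially on both sides. Any bijection is thus equivariant, and lemma \ref{criterion} applies with $A=\bar G=3.\Al_7$.
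\end{proof}

\subsection{Inductive AM condition for $\Al_6$}

We need the following facts from \cite{Atlas}.
\begin{itemize}
\item The group $\Aut(\Al_6)=\mathrm{P\Gamma L}_2(9)$ contains $\Al_6=\mathrm{PSL}_2(9)$ with index $4$. The automorphisms outside $\Sy_6$ exchange the two classes of elements of order $3$.
\item The automorphisms centralizing $Z_3$ form the subgroup $M_{10}$ of index $2$. They are realized in an extension $3.M_{10}$ of $3.\Al_6$ with center $Z_3$ (the group $3.A_6.2_3$).
\item The odd degree characters of $3.\Al_6$ over $\nu\in\Irr(Z_3)$ have degrees $1,9,5,5$ if $\nu=1$, and $9,15,3,3$ if $\nu\neq1$. An automorphism fixing $\nu$ exchanges the two characters of equal degree if and only if it lies outside $\Sy_6$.
\end{itemize}

\begin{prop}\label{six}
The inductive AM condition holds for $\Al_6$.
\end{prop}
\begin{proof}
The blocks of $\Sy_6$ have weights $0$ and $3$. By lemma \ref{blocks}, $D$ is a Sylow subgroup, and we may assume that $\hat D=D_3$. This group is self-normalizing in $\Al_6$. For each $\nu$, the characters of $\Irr_0(N_G(D)|D)$ over $\nu$ are the $\mu\times\nu$ with $\mu$ a linear character of $\hat D$.

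Two of these $\mu$ are fixed by every automorphism of the dihedral group $\hat D$: the trivial character, and the character $\varepsilon$ whose kernel is cyclic of order $4$. The kernels of the other two are
\[
 \langle(12)(34),(13)(24)\rangle\quad\text{and}\quad\langle(12)(34),(12)(56)\rangle .
\]
These subgroups have different orbit lengths, so they are not conjugate in $\Sy_6$. The first is normalized by a $3$-cycle but by no product of two disjoint $3$-cycles, so no automorphism outside $\Sy_6$ stabilizes it. Hence an element of $\Aut(\Al_6)_{\hat D}$ exchanges them if and only if it lies outside $\Sy_6$.

The stabilizer of $\nu$ in $\Aut(G)_D$ therefore acts in the same way on the four characters over $\nu$ on each side. We obtain condition 1 by sending the two characters of equal degree to the two whose $\mu$ has non-cyclic kernel of order $4$, and the other two to $1\times\nu$ and $\varepsilon\times\nu$.

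If $\chi$ lies over $\nu\neq1$, take $A=3.\Al_6$ when $\chi(1)=3$ and $A=3.M_{10}$ otherwise. If it lies over $\nu=1$, take $A=\Aut(\Al_6)_{\bar\chi}$. Lemma \ref{criterion} finishes the proof unless $A/\bar G$ is non-cyclic. In that case $A=\mathrm{P\Gamma L}_2(9)$, $\chi(1)\in\{1,9\}$ and $\bar\psi\in\{1,\varepsilon\}$, and we exhibit the extensions.

Trivial characters extend. The character of degree $9$ is extended by the non-trivial constituent of the permutation character of $A$ on the ten points of the projective line over $\mathbb F_9$. The action of $N_A(\hat D)$ on the cyclic subgroup of order $4$ of $\hat D$ is a homomorphism to $\Aut(C_4)=\{\pm1\}$, and it extends $\varepsilon$. So lemma \ref{criterion} applies in this case too.
\end{proof}

Theorem \ref{main} is now proved for every $n\geq5$.

\begin{thebibliography}{GMT}

\bibitem[Atlas]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

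\bibitem[BO1]{BeOl1} C. Bessenrodt and J.~B. Olsson, The $2$-blocks of the covering groups of the symmetric groups, \emph{Adv. Math.} 129 (1997), 261--300.

\bibitem[BO2]{BeOl2} C. Bessenrodt and J.~B. Olsson, Heights of spin characters in characteristic $2$, in \emph{Finite Reductive Groups}, Progr. Math. 141, Birkh\"auser, 1997.

\bibitem[BS]{BrSp} J. Brough and B. Sp\"ath, On the Alperin--McKay conjecture for simple groups of type A, \emph{J. Algebra} 558 (2020); arXiv:1901.04591.

\bibitem[CS]{CaSp} M. Cabanes and B. Sp\"ath, On the inductive Alperin--McKay condition for simple groups of type A, \emph{J. Algebra} 442 (2015); arXiv:1403.4708.

\bibitem[Den]{Den} D. Denoncin, Inductive AM condition for the alternating groups in characteristic $2$, \emph{J. Algebra} 404 (2014); arXiv:1310.2151.

\bibitem[GMT]{GMT} E. Giannelli, J. Murray and J. Tent, Alperin--McKay natural correspondences in solvable and symmetric groups for the prime $p=2$, arXiv:1707.02846.

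\bibitem[HH]{HoHu} P.~N. Hoffman and J.~F. Humphreys, \emph{Projective Representations of the Symmetric Groups}, Oxford University Press, 1992.

\bibitem[Isa]{Isa} I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[Mac]{Mac} I.~G. Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} 3 (1971), 189--192.

\bibitem[MO]{MichOl} G.~O. Michler and J.~B. Olsson, The Alperin--McKay conjecture holds in the covering groups of symmetric and alternating groups, $p\neq2$, \emph{J. Reine Angew. Math.} 405 (1990), 78--111.

\bibitem[Mur]{Mur} M. Murai, Block induction, normal subgroups and characters of height zero, \emph{Osaka J. Math.} 31 (1994), 9--25.

\bibitem[Nav]{Nav} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

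\bibitem[Ol1]{Ols76} J.~B. Olsson, McKay numbers and heights of characters, \emph{Math. Scand.} 38 (1976), 25--42.

\bibitem[Ol2]{Ols} J.~B. Olsson, \emph{Combinatorics and Representations of Finite Groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen 20, 1993.

\bibitem[Ruh]{Ruh} L. Ruhstorfer, The Alperin--McKay conjecture for the prime $2$, arXiv:2204.06373.

\bibitem[SF]{Fry} A.~A. Schaeffer Fry, $Sp_6(2^a)$ is ``good'' for the McKay, Alperin weight, and related local-global conjectures, \emph{J. Algebra} 401 (2014); arXiv:1212.5622.

\bibitem[Sp\"a]{Spa} B. Sp\"ath, A reduction theorem for the Alperin--McKay conjecture, \emph{J. Reine Angew. Math.} 680 (2013), 153--189.

\end{thebibliography}

\end{document}
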